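# A Short Bijective Proof of Monk's Rule with Pointed Bumpless Pipe Dreams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain Huang's bijective form of Monk's rule, for single and double Schubert polynomials, by sorting one finite set in two ways. The set consists of diagrams in which one turn of one pipe is marked. The double rule becomes a telescoping sum along that pipe, and the bijections follow without any analysis of insertion algorithms.

## 1. Introduction

Lam, Lee, and Shimozono [LLS] found that double Schubert polynomials are generating functions of bumpless pipe dreams. Weigandt [W] explained the transition formula in this model, and Huang [H] did the same for all of Monk's rule [M], single and double. Her proof is the closest earlier work. It constructs an insertion algorithm and a reverse algorithm, shows that each is well defined and terminates, determines their outputs, and observes that they are inverse. Both algorithms are then modified for the double rule. The later treatments [GH, HP] are also algorithmic. Related insertions appear in [BB, BHY] for ordinary pipe dreams, and in [Ko] for excited diagrams with two colors of cells.

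Here we mark one turn of a fixed pipe and prove two lemmas. The first matches the marked turns of one shape with those of the other shape. The second says that the two shapes alternate among the markings of any one diagram. Cancelling neighbors leaves exactly the terms of Monk's rule.

The move in the first lemma is Huang's minimal droop, which adapts the droops of [LLS]. We prove what we need about it from scratch. The diagrams with one bump and the decorations of Section 3 also come from [H]. Pairing two crossings of the same pipes is familiar from [BB, L], and turning two matchings into a bijection is the idea of the involution principle [GM]. Our contribution is the double count, which replaces the analysis of the algorithms.

We call the edges of a square tile N, E, S, W. A segment joining S to E is an **r-turn**, and one joining W to N is a **j-turn**. There are seven tiles:

- the **blank** $\square$;
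- the straight tiles $-$ and $|$;
- the tiles $\mathsf r$ and $\mathsf j$, which carry one turn;
- the **cross** $+$, which carries both straight segments;
- the **bump**, which carries both turns.

**Definition 1.** A **diagram** is a tiling of the $n\times n$ grid whose segments form $n$ pipes, each running north and east from the south border to the east border. Pipe $p$ is the one that enters in column $p$. The diagram has **permutation** $\pi$ if pipe $\pi(i)$ leaves in row $i$ for every $i$. It is **reduced** if any two pipes cross at most once. The reduced diagrams with permutation $\pi$ and no bump are the **bumpless pipe dreams** of $\pi$, and they form the set $\operatorname{BPD}(\pi)$.

We use matrix coordinates and write $\operatorname{blank}(D)$ for the set of positions of blank tiles in $D$.

**Definition 2.** For a set $B$ of positions, let $\operatorname{wt}(B)=\prod_{(i,j)\in B}(x_i-y_j)$. Put
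$$\mathfrak S_\pi(\mathbf x,-\mathbf y)=\sum_{D\in\operatorname{BPD}(\pi)}\operatorname{wt}(\operatorname{blank}(D)),\qquad \mathfrak S_\pi(\mathbf x)=\mathfrak S_\pi(\mathbf x,\mathbf 0).$$

These are the double and single Schubert polynomials [LLS, Theorem 5.13], although our proofs do not use this fact.

Let $\ell(\pi)$ be the number of inversions of $\pi$, and let $t_{a,b}$ be the transposition of $a$ and $b$. Recall that for $a<b$, passing from $\pi$ to $\pi t_{a,b}$ increases $\ell$ if $\pi(a)<\pi(b)$ and decreases it otherwise. We write $\pi t_{a,b}\gtrdot\pi$ when it increases $\ell$ by exactly one.

## 2. Monk's Rule from Pointed Bumpless Pipe Dreams

For the rest of the paper, fix $\pi\in S_n$ and $1\le\alpha<n$ such that $\pi t_{\alpha,l}\gtrdot\pi$ for some $l>\alpha$. Set
$$p=\pi(\alpha),\qquad K=\{\pi t_{k,\alpha}: k<\alpha,\ \pi t_{k,\alpha}\gtrdot\pi\},\qquad L=\{\pi t_{\alpha,l}: l>\alpha,\ \pi t_{\alpha,l}\gtrdot\pi\}.$$

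**Theorem 1 (Monk's rule).**
$$x_\alpha\mathfrak S_\pi(\mathbf x)+\sum_{\sigma\in K}\mathfrak S_\sigma(\mathbf x)=\sum_{\sigma\in L}\mathfrak S_\sigma(\mathbf x).\tag{1}$$

**Remark.** The assumption on $\alpha$ is the one made in [H]. It always holds once $\pi$ is regarded as an element of $S_{n+1}$: take the least $l>\alpha$ with $\pi(l)>p$.

Formula (1) follows from its bijective form.

**Theorem 2.** There is an explicit bijection
$$\Phi_\pi:\operatorname{BPD}(\pi)\sqcup\coprod_{\sigma\in K}\operatorname{BPD}(\sigma)\longrightarrow\coprod_{\sigma\in L}\operatorname{BPD}(\sigma)$$
that preserves the number of blank tiles in every row, except that an element of $\operatorname{BPD}(\pi)$ gains one blank tile in row $\alpha$.

We use two elementary observations.

**(A)** A tile other than a bump that uses both N and E, or both S and W, is a cross.

**(B)** Two pipes change sides exactly at their crossings, where the vertical one passes to the northwest side. So they take turns being vertical, beginning with the pipe of larger label. They cross an odd number of times if and only if their labels form an inversion. Hence a diagram with permutation $\sigma$ has at least $\ell(\sigma)$ crosses, with equality if and only if it is reduced.

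**Definition 3.** A **pointed diagram** $M$ is a reduced diagram with permutation $\pi$ in which one turn of pipe $p$ is marked, and which has no bump except possibly at the marked tile. Let $B(M)$ be the set of positions that are blank once the marked turn is erased. Let $\mathcal R$ and $\mathcal J$ be the sets of pointed diagrams marked at an r-turn and at a j-turn, respectively.

**Lemma 1.** There is a bijection $\delta:\mathcal R\to\mathcal J$ with $B(\delta M)=B(M)$ for all $M\in\mathcal R$.

The map moves pipe $p$ to the other two sides of a rectangle. In the picture, a star shows the mark.
$$\begin{array}{cccc}\mathsf r^*&+&+&-\\ +&+&+&-\\ |&|&|&\square\end{array}\qquad\overset{\delta}{\longmapsto}\qquad\begin{array}{cccc}\square&|&|&\mathsf r\\ -&+&+&+\\ \mathsf r&+&+&\mathsf j^*\end{array}$$

*Proof.* Let $M\in\mathcal R$ be marked at $(i,j)$. Let $(i,j')$ and $(i',j)$ be the nearest tiles due east and due south of the mark that are not crosses.

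*These tiles exist.* Suppose every tile due east of the mark is a cross, so that $i=\alpha$. Apply (A) to the lower rows in turn, each from east to west. It shows that every $(a,b)$ with $a>i$ and $b\ge j$ is a cross. Then pipe $\pi(l)$ crosses $p$ at $(l,j)$ for every $l>\alpha$. So $\pi(l)<p$ for all such $l$, contrary to our assumption. Suppose instead that every tile due south of the mark is a cross. Apply (A) to the later columns in turn, each from south to north. Then every $(a,b)$ with $a\ge i$ and $b>j$ is a cross, which gives the case just excluded.

*The rectangle $[i,i']\times[j,j']$.* Its interior tiles are crosses. Otherwise, an interior non-cross $(a,b)$ with $a+b$ minimal uses N and W, so it is a $\mathsf j$ tile. Its pipe then crosses $p$ at both $(a,j)$ and $(i,b)$, contradicting reducedness.

By (A), the tile $(i,j')$ does not use S. Going down, each $(a,j')$ with $i<a<i'$ therefore uses W but not N, and so is a $-$ tile. Symmetrically, $(i',j)$ does not use E, and each $(i',b)$ with $j<b<j'$ is a $|$ tile. Thus $(i',j')$ uses neither N nor W, and is blank or $\mathsf r$.

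*The move.* Reroute $p$ from $(i',j)$ to $(i,j')$ along the south and east sides of the rectangle, and mark its new j-turn at $(i',j')$. The new route crosses the same straight segments as the old one, and the only possible bump is at the new mark. So the result $\delta M$ lies in $\mathcal J$. Within the rectangle, only $(i,j)$ and $(i',j')$ can belong to $B(M)$ or $B(\delta M)$. Each of them belongs to both sets if no pipe other than $p$ visits it, and to neither otherwise. Hence $B(\delta M)=B(M)$.

For an element of $\mathcal J$, the nearest non-crosses due north and due west of the mark exist, because the first row and column contain no cross. The description of the rectangle and the move then apply rotated by $180^\circ$. Each of the two moves recovers the rectangle used by the other, so they are inverse. ∎

For a pointed diagram $M$, let $\overline M$ be the diagram obtained by forgetting the mark and changing the bump, if there is one, to a cross. This diagram need not be reduced. The **fiber** over a diagram $E$ is $\{M:\overline M=E\}$. We order it by the positions of the marks along pipe $p$ of $E$, and read the shapes of the marks as a word in $\mathsf r$ and $\mathsf j$.

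**Lemma 2.** The fibers are of three types.

- (a) Over $E\in\operatorname{BPD}(\pi)$, the fiber has one element for each turn of pipe $p$, and reads $\mathsf{rjr}\cdots\mathsf{jr}$ (possibly just $\mathsf r$).
- (b) Over $E\in\operatorname{BPD}(\sigma)$ with $\sigma\in K\cup L$, the fiber has one element. It reads $\mathsf r$ if $\sigma\in K$ and $\mathsf j$ if $\sigma\in L$.
- (c) Every other fiber reads as an alternating word of even length.

In type (a), $B(M)$ is $\operatorname{blank}(E)$ together with the marked position. In types (b) and (c), $B(M)=\operatorname{blank}(E)$.

*Proof.* If $M$ has no bump, then $\overline M\in\operatorname{BPD}(\pi)$. If $p$ bumps the pipe $q=\pi(m)$, then making them cross there exchanges their tails. In that case $\overline M$ has permutation $\pi t_{\alpha,m}$ and $\ell(\pi)+1$ crosses. This gives the claims about $B(M)$. It also gives (a), since a pipe starts northward and ends eastward.

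Now let $E$ be any diagram without bumps that has permutation $\sigma=\pi t_{\alpha,m}$ and $\ell(\pi)+1$ crosses, and put $q=\pi(m)$. Changing any crossing of its pipes $p$ and $q$ to a bump gives a diagram with permutation $\pi$ and $\ell(\pi)$ crosses. That diagram is reduced by (B). So the fiber over $E$ corresponds to the crossings of $p$ and $q$, and the mark is an r-turn exactly where $p$ is vertical. By (B), the word alternates.

If $\ell(\sigma)<\ell(\pi)$, then $p$ and $q$ do not form an inversion of $\sigma$, so the word has even length. Otherwise (B) forces $\ell(\sigma)=\ell(\pi)+1$ and $E\in\operatorname{BPD}(\sigma)$. Then $p$ and $q$ cross exactly once. Pipe $p$ is vertical there if and only if $p>q$, that is, if and only if $m<\alpha$. ∎

*Proof of Theorem 2.* Draw the following arrows on the finite set $\mathcal R\sqcup\mathcal J$.

1. Draw an arrow from each $M\in\mathcal R$ to $\delta M$.
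2. In each fiber of type (a), draw an arrow from each $\mathsf j$ to the $\mathsf r$ just before it. These two turns lie in the same row.
3. Split each fiber of type (c) into consecutive pairs, and draw an arrow from the $\mathsf j$ to the $\mathsf r$ in each pair.

Every arrow preserves the number of elements of $B(M)$ in each row. No vertex has two incoming or two outgoing arrows, so the graph is a disjoint union of directed paths and cycles.

The paths end at the $\mathsf j$'s of type (b), which correspond to the elements of $\coprod_{\sigma\in L}\operatorname{BPD}(\sigma)$. They start at the $\mathsf r$'s of type (b), which correspond to the elements of $\coprod_{\sigma\in K}\operatorname{BPD}(\sigma)$, and at the last $\mathsf r$ over each $E\in\operatorname{BPD}(\pi)$. That last turn lies in row $\alpha$, which accounts for the extra blank tile. Let $\Phi_\pi$ send the start of each path to its end. ∎

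## 3. The Rule for Double Schubert Polynomials

Both lemmas keep track of the set $B(M)$ itself, so they give the double rule directly.

**Theorem 3 (Double Monk's rule).**
$$(x_\alpha-y_{\pi(\alpha)})\,\mathfrak S_\pi(\mathbf x,-\mathbf y)+\sum_{\sigma\in K}\mathfrak S_\sigma(\mathbf x,-\mathbf y)=\sum_{\sigma\in L}\mathfrak S_\sigma(\mathbf x,-\mathbf y).\tag{2}$$

*Proof.* By Lemma 1,
$$\sum_{M\in\mathcal R}\operatorname{wt}(B(M))-\sum_{M\in\mathcal J}\operatorname{wt}(B(M))=0.$$
Collect the terms by fibers. By Lemma 2, the fiber over $E$ contributes $\operatorname{wt}(\operatorname{blank}(E))$ times a coefficient. In type (c) the coefficient is $0$. In type (b) it is $1$ for $\sigma\in K$ and $-1$ for $\sigma\in L$. In type (a) it telescopes along the pipe:
$$\sum_{\text{r-turns }(i,j)\text{ of }p}(x_i-y_j)\;-\sum_{\text{j-turns }(i,j)\text{ of }p}(x_i-y_j)=x_\alpha-y_p.$$
Indeed, each j-turn shares its row with the preceding turn and its column with the following turn. Only the row of the last turn and the column of the first remain. ∎

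For the bijective form we expand the weights into monomials. A **decoration** of a set $B$ of positions is a map $f:B\to\{\mathsf x,-\mathsf y\}$. Its monomial is
$$\operatorname{mon}(f)=\prod_{f(i,j)=\mathsf x}x_i\prod_{f(i,j)=-\mathsf y}(-y_j).$$
Let $\widetilde{\operatorname{BPD}}(\sigma)$ be the set of pairs $(D,f)$ with $D\in\operatorname{BPD}(\sigma)$ and $f$ a decoration of $\operatorname{blank}(D)$.

**Theorem 4.** There is an explicit bijection
$$\widetilde\Phi_\pi:\bigl(\{\mathsf x,-\mathsf y\}\times\widetilde{\operatorname{BPD}}(\pi)\bigr)\sqcup\coprod_{\sigma\in K}\widetilde{\operatorname{BPD}}(\sigma)\longrightarrow\coprod_{\sigma\in L}\widetilde{\operatorname{BPD}}(\sigma).$$
The image of $(\mathsf x,D,f)$ has monomial $x_\alpha\operatorname{mon}(f)$, and the image of $(-\mathsf y,D,f)$ has monomial $-y_{\pi(\alpha)}\operatorname{mon}(f)$. On the rest of the domain, monomials are preserved.

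*Proof.* Take as vertices the pairs $(M,f)$, where $M$ is a pointed diagram and $f$ is a decoration of $B(M)$. Arrows of kinds 1 and 3 preserve $B(M)$, so we draw them as before and keep $f$.

For kind 2, move the mark from a j-turn to the preceding turn if the marked tile has label $\mathsf x$, and to the following turn if it has label $-\mathsf y$. That label travels with the mark, and the other labels stay in place. The mark keeps its row in the first case and its column in the second. So every arrow preserves the monomial.

Again no vertex has two incoming or two outgoing arrows. The paths end at the decorated $\mathsf j$'s of type (b). They start at the decorated $\mathsf r$'s of type (b), and at two vertices for each element of $\widetilde{\operatorname{BPD}}(\pi)$. One is the last turn of $p$ with label $\mathsf x$, which contributes $x_\alpha$. The other is the first turn of $p$ with label $-\mathsf y$, which contributes $-y_p$. Send the start of each path to its end. ∎

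**Example.** For $\pi=132$ and $\alpha=1$, the paths that start at the diagram on the left begin with
$$\begin{array}{ccc}\mathsf r^*&-&-\\ |&\square&\mathsf r\\ |&\mathsf r&+\end{array}\qquad\overset{\delta}{\longmapsto}\qquad\begin{array}{ccc}\square&\mathsf r&-\\ \mathsf r&\mathsf j^*&\mathsf r\\ |&\mathsf r&+\end{array}$$
Here $B=\{(1,1),(2,2)\}$. If $(2,2)$ has label $\mathsf x$, the mark moves to $(2,1)$. Then $\delta$ makes a bump at $(3,2)$, and the path ends over the bumpless pipe dream of $231$. If the label is $-\mathsf y$, the mark moves to $(1,2)$. Then $\delta$ makes a bump at $(2,3)$, and the path ends over the bumpless pipe dream of $312$.

## 4. Transition, Cotransition, and Insertion

Formula (2) is a transition formula when $L$ has one element, and it is Knutson's cotransition formula [Kn] when $K$ is empty. Theorem 4 therefore proves both bijectively. In [H], the double cotransition formula requires decorations. The proof of Theorem 3 obtains the identity with neither decorations nor iteration.

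The paths of our graphs retrace Huang's insertion. An arrow of kind 1 is her minimal droop, and an arrow of kind 2 is her choice of the next r-turn. A nonempty fiber of type (c) has exactly two elements, because removing one of its crossings leaves a reduced diagram. Its arrow is her exchange of a cross with a bump. So $\Phi_\pi$ and $\widetilde\Phi_\pi$ are the bijections of [H], and the compatibility with ordinary pipe dreams proved in [GH] applies to $\Phi_\pi$.

In the present proof, the exchange of a cross with a bump needs no lemmas of its own, since it only moves the mark over a fixed diagram $E$. Termination, the list of possible outputs, and invertibility all follow from the decomposition of a finite graph into paths and cycles.
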